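\documentclass[twoside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\DFF}{\mathcal D_{\mathrm{FF}}}
\newcommand{\DD}{\mathbf D}
\newcommand{\ri}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Kos}{\mathcal K}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IHom}{\underline{Hom}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
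\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cohomological smoothness and finiteness on the Fargues--Fontaine curve: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cohomologically smooth lpbc morphisms from an arbitrary analytic adic space to a $p$-adic rigid variety in the $6$-functor formalisms $\D_{[0,\infty)}$ and $\D_{(0,\infty)}$ of Ansch\"utz--Le Bras--Mann. We do the same for the maps from adic spaces over $\Q_p$ to $\Spd(\F_p)$. This extends relative Poincar\'e duality for arbitrary pro-\'etale $\Q_p$-local systems to a class of singular morphisms, and shows that cohomological smoothness forces the diamond of an adic space to come from a rigid variety. We also prove that a proper morphism of rigid varieties preserves perfect complexes on relative Fargues--Fontaine curves if and only if it is locally acyclic with $\Q_p$-coefficients.
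\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Finiteness and duality beyond smooth morphisms}

Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$. In \cite{ALBM}, Ansch\"utz, Le Bras and Mann construct $6$-functor formalisms $\D_{[0,\infty)}$ and $\D_{(0,\infty)}$ on small v-stacks, by descending solid quasi-coherent sheaves on the spaces $\Y_{[0,\infty),S}$ and $\Y_{(0,\infty),S}$. Their main theorem \cite[Theorem 1.2.1.(v),(vi)]{ALBM} supplies two kinds of cohomologically smooth maps: smooth morphisms of analytic adic spaces over $\Q_p$, and $\Spd(\Q_p)/\varphi^\Z\to\Spd(\F_p)$. They deduce that proper smooth morphisms preserve perfect complexes on relative Fargues--Fontaine curves and satisfy Poincar\'e duality for them \cite[Theorem 1.2.6]{ALBM}. This applies in particular to $\Q_p$-local systems without a lattice.

Our aim is to replace these sufficient conditions by necessary and sufficient ones. Two examples show what has to be understood.

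\begin{example}\label{ex:intro-degeneration}
Consider the family of surfaces
\[
f\colon Y=\{xy-z^2=tu\}\subseteq \Pp(1,1,1,2)\times\Aff^1\to\Aff^1 ,
\]
where $u$ has weight $2$. Its fibers over $t\neq0$ are projective planes, and its fiber over $0$ is the singular surface $\Pp(1,1,4)$. We will see that $f$ is always $\D_{(0,\infty)}$-smooth, and that it is $\D_{[0,\infty)}$-smooth exactly when $p\neq2$. So smoothness of $f$ is not necessary, and the two formalisms give different answers.
\end{example}

\begin{example}\label{ex:intro-ladic}
With $\ell$-adic coefficients, $\ell\ne p$, many spaces of infinite type are cohomologically smooth. Among them are perfectoid tori, large open subsets of Rapoport--Zink spaces at infinite level \cite{IW}, and certain closed subsets of Grassmannians which are not Zariski closed (an example of Hansen, see \cite[Example 5.2.8]{ALBM}). It is observed in \cite[\S4.4]{ALBM} that the perfectoid disc is not $\D_{[0,\infty)}$-smooth. One would like to know whether any example of this kind survives for $\ell=p$.
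\end{example}

\subsection{Main results}

Throughout, $\Lambda\in\{\Z_p,\Q_p\}$, and we write
\[
\D_{\Z_p}:=\D_{[0,\infty)},\qquad \D_{\Q_p}:=\D_{(0,\infty)},\qquad \DFF(Y,\Lambda):=\D_\Lambda(Y^\diamond/\varphi^\Z).
\]
The answer is phrased in terms of ordinary \'etale local cohomology.

\begin{definition}\label{def:main}
Let $f\colon Y\to X$ be a morphism of rigid varieties over $C$. In (b) and (c), $X'\to X$ runs through all morphisms whose source is a smooth rigid variety of some pure dimension $m\ge0$.
\begin{enumerate}[(a)]
\item $Y$ is a \emph{$\Lambda$-homology manifold of dimension $d$} if $R\Gamma_{\{y\}}(Y_\et,\Z_p)\otimes_{\Z_p}\Lambda\cong\Lambda[-2d]$ for all $y\in Y(C)$.
\item $f$ is a \emph{$\Lambda$-homology submersion of dimension $d$} if $Y\times_XX'$ is a $\Lambda$-homology manifold of dimension $d+m$ for all $X'$.
\item $f$ is \emph{locally $\Lambda$-acyclic} if the following holds for all $X'$ and all $x\in X'(C)$. Let $i\colon Y_x\to Y\times_XX'$ be the fiber over $x$, and let
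\[
\Z_p\to i^!\Z_p(m)[2m]
\]
be the pullback of the class of $x$ in $H^{2m}_{\{x\}}(X',\Z_p(m))$. Then this map induces isomorphisms on all classical stalks after tensoring with $\Lambda$.
\end{enumerate}
If no dimension is specified in (a) or (b), then $d$ may depend on the connected component of $Y$.
\end{definition}

Recall from \cite{HM} that a map $f$ is cohomologically smooth if it is \emph{suave} and $f^!1$ is invertible. Recall also that lpbc maps \cite[Definition 3.2.3]{ALBM} are the basic class of maps admitting $!$-functors, and that they include all morphisms of rigid varieties.

\begin{theorem}\label{thm:relative}
Let $f\colon Y\to X$ be an lpbc morphism from an analytic adic space $Y$ to a rigid variety $X$ over $C$.
\begin{enumerate}[(i)]
\item $f$ is $\D_\Lambda$-smooth if and only if $f^\diamond$ is the diamond of a morphism of rigid varieties $Y_0\to X$ which is a $\Lambda$-homology submersion. If the latter has dimension $d$, then $f^!1\cong 1(d)[2d]$ in $\DFF(Y,\Lambda)$.
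\item $f$ is $\D_\Lambda$-suave if and only if $f^\diamond$ is the diamond of a locally $\Lambda$-acyclic morphism of rigid varieties $Y_0\to X$.
\end{enumerate}
\end{theorem}

No finite type, noetherian or uniformity hypothesis is made on $Y$. The passage to diamonds is needed because $\D_\Lambda(Y)$ only depends on $Y^\diamond$. The arithmetic part of the main theorem of \cite{ALBM} has a sharp form as well.

\begin{theorem}\label{thm:absolute}
Let $Y$ be an analytic adic space which is lpbc over $\Q_p$. Then $Y^\diamond\to\Spd(\F_p)$ is $\D_\Lambda$-suave if and only if $Y^\diamond$ is the diamond of a rigid variety $Y_0$ over $\Q_p$. It is $\D_\Lambda$-smooth if and only if in addition $Y_{0,\mathbb C_p}$ is a $\Lambda$-homology manifold. In dimension $d$ the dualizing complex is then $1(d+1)[2d+2]$.
\end{theorem}

Over an arbitrary base we obtain the following.

\begin{corollary}\label{cor:any-base}
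Let $f\colon Y\to X$ be an lpbc morphism of analytic adic spaces over $\Z_p$.
\begin{enumerate}[(i)]
\item If $f$ is $\D_\Lambda$-smooth, then its fiber over every rank one geometric point of characteristic $0$ is the diamond of a $\Lambda$-homology manifold.
\item If $X$ has characteristic $p$, then $f$ is $\D_{[0,\infty)}$-smooth if and only if $f^\diamond$ is \'etale.
\end{enumerate}
\end{corollary}

Finally, we find the exact range of the finiteness theorem \cite[Theorem 1.2.6.(iii)]{ALBM} among proper morphisms of rigid varieties.

\begin{theorem}\label{thm:finiteness}
For a proper morphism $f\colon Y\to X$ of rigid varieties over $C$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is locally $\Q_p$-acyclic;
\item $f_*\colon\DFF(Y,\Q_p)\to\DFF(X,\Q_p)$ preserves dualizable objects.
\end{enumerate}
If $Y$ is Zariski closed in $\Pp^n_X$, they are also equivalent to:
\begin{enumerate}[(a),start=3]
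\item $f_*\RH(\mathbb L)$ is dualizable for every pro-\'etale $\Q_p$-local system $\mathbb L$ on $Y$.
\end{enumerate}
They hold if $f$ is a $\Q_p$-homology submersion of dimension $d$, and then $(f_*M)^\vee\cong f_*(M^\vee)(d)[2d]$ for every dualizable $M$.
\end{theorem}

Here $\RH$ is the Riemann--Hilbert functor of \cite[Theorem 5.1.7]{ALBM}. Note that (b) and (c) are global conditions along the fibers, whereas (a) is local on $Y$.

The proofs of necessity in all three theorems use a feature with no $\ell$-adic counterpart: there are dualizable objects supported at a single point, namely Koszul complexes of analytic functions on the divisor of the untilt. Tensoring with them localizes cohomology at a point, which gives Theorem~\ref{thm:finiteness}. Letting the point move in a perfectoid ball shows that the $\widehat\ri$-cohomology of a suave space is coherent, and this produces the rigid variety $Y_0$.

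\begin{remark}[Related work]
The main theorem of \cite{ALBM} is an input to our proofs. Li, Nizio{\l}, Reinecke and Zavyalov \cite{LNRZ} prove finiteness and duality for $\Q_p$-local systems on singular proper spaces over a field, and give another proof for proper smooth morphisms. Finite coefficients are treated in \cite{LRZ}. Suaveness of rigid varieties over a field is proved for $\ri^+/p$-coefficients in \cite[Theorem 5.2.7]{ALBM}. What is added here is the characterization for singular morphisms, together with all the converse statements.

As in \cite{ALBM,LNRZ}, we reduce to smooth varieties by resolution of singularities. Our d\'evissage follows the pattern used for constructible motives \cite{CD}. The relation between local acyclicity and suaveness for schemes is due to Lu and Zheng \cite{LZ}. For homology manifolds and $6$-functor formalisms in topology, see \cite{LV}. The compactness argument of Section~\ref{sec:lemma} is that of Cartan--Serre and Kiehl \cite{Kie}. Using compactness to show that a space is finite dimensional goes back to Douady \cite{Dou}.
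\end{remark}

\begin{remark}
Over a base of characteristic $0$ which is not a rigid variety, we do not obtain an equivalence. There we have the necessary condition of Corollary~\ref{cor:any-base}.(i), and the sufficient condition that $f$ is \'etale locally pulled back from a homology submersion. The latter covers all smooth morphisms.
\end{remark}

\paragraph{Plan of the paper.}
Section~\ref{sec:supplements} compares objects of geometric origin in $\DFF(-,\Z_p)$ with Zariski-constructible sheaves. Section~\ref{sec:rigid} proves Theorem~\ref{thm:relative} for morphisms of rigid varieties. Section~\ref{sec:adic} treats general adic spaces, and completes the proofs of Theorems~\ref{thm:relative} and~\ref{thm:absolute} and of Corollary~\ref{cor:any-base}. Section~\ref{sec:applications} proves Theorem~\ref{thm:finiteness} and returns to the two examples.

\paragraph{Notations and conventions.}
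\begin{itemize}
\item A rigid variety over a non-archimedean field $K$ is an adic space locally of finite type over $\Spa(K,\ri_K)$. Unless stated otherwise, $K=C$. We often omit $(-)^\diamond$, and $\B^n$ is the closed unit polydisc.
\item All functors are derived, including $\Hom$. Over $C$ we sometimes trivialize Tate twists.
\item On the \'etale site, $\Z_p:=\varprojlim_n\Z/p^n$. A complex $\mathcal F$ is \emph{constructible} if it is $p$-complete and $\mathcal F/p$ is locally bounded with Zariski-constructible cohomology \cite{BH}. Its stalk $\mathcal F_y$ at a classical point means the $p$-completed stalk, which is a perfect complex of $\Z_p$-modules.
\end{itemize}

\section{Supplements on \texorpdfstring{$\DFF(-,\Z_p)$}{D\_FF}}\label{sec:supplements}

\subsection{Recollections}

We use the following results of \cite{ALBM}.
\begin{enumerate}[(F1)]
\item $\D_\Lambda$ is a $6$-functor formalism satisfying v-hyperdescent. The lpbc maps are $!$-able, and are stable under composition, base change and cancellation. We have $f^!=f^*$ for \'etale $f$, and $f_!=f_*$ for proper lpbc $f$ (Theorem 1.2.1, Lemma 3.2.7, Remark 4.3.13).
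\item A smooth morphism of dimension $d$ over $\Q_p$ is cohomologically smooth, with dualizing complex $1(d)[2d]$ in $\DFF(-,\Z_p)$. The map $\Spd(\Q_p)/\varphi^\Z\to\Spd(\F_p)$ is proper, lpbc and cohomologically smooth, with dualizing complex $1(1)[2]$ (Theorems 4.4.4 and 4.4.6, Corollary 4.5.2).
\item In $\DFF(Y,\Lambda)$ we have $\Hom(1,1)=R\Gamma(Y_{\mathrm{proet}},\Lambda)$. The dualizable objects of $\DFF(\Spa C,\Z_p)$ are the $P\otimes1$ with $P$ a perfect complex of $\Z_p$-modules (Theorem 5.1.7).
\item An untilt $S^\sharp$ of a v-stack $S$ defines an algebra $\ri^\sharp\in\D_{[0,\infty)}(S)$, the structure sheaf of the corresponding Cartier divisor. If $S^\sharp=\Spa(R,R^+)$ is affinoid perfectoid, then $\Hom(1,\ri^\sharp)=R$. If moreover $S$ has finite $\mathrm{dim.trg}$ over a totally disconnected space, then dualizable $\ri^\sharp$-modules are perfect complexes over $R$ (Remarks 2.2.2 and 4.3.7, Theorem 3.1.2). For untilts over $\Q_p$, the same holds in $\D_{(0,\infty)}$ and in $\DFF(-,\Q_p)$.
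\item Change of coefficients is a morphism of $6$-functor formalisms, and preserves suave objects and their duals (Lemma A.0.3). This applies to $-\otimes\ri^\sharp$, and to the natural functor $\DFF(-,\Z_p)\to\DFF(-,\Lambda)$, which we write $M\mapsto M_\Lambda$.
\end{enumerate}

We also use the basic theory of suave objects \cite[\S4.4, \S4.5]{HM}. For a $!$-able map $f\colon Y\to X$, put $\omega_f=f^!1$ and $\DD_f=\IHom(-,\omega_f)$. The map $f$ is suave if $1$ is $f$-suave.
\begin{enumerate}[(S1)]
\item The $f$-suave objects form a thick subcategory, stable under tensor products with dualizable objects, on which $\DD_f$ is an involution commuting with base change. Suaveness is local on $Y$, stable under base change, v-local on $X$, and preserved by proper lpbc pushforward over $X$. The $\id$-suave objects are the dualizable ones.
\item If $f$ and $h$ are suave and composable, then $hf$ is suave and $\omega_{hf}=\omega_f\otimes f^*\omega_h$.
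\item For a $!$-able map $g\colon X''\to X'$ over $X$, let $f',f''$ be the base changes of $f$ to $X',X''$, and let $g_Y$ be the base change of $g$ along $f$. There is an exchange transformation
\[
\varepsilon_g\colon f''^*g^!\to g_Y^!f'^*,
\]
compatible with composition in $g$. If $f$ is suave, then $\varepsilon_g$ is an isomorphism \cite[Lemma 4.5.13]{HM}. Conversely, $f$ is suave if $\varepsilon_f(1)$ is an isomorphism \cite[Lemma 4.4.5]{HM}.
\end{enumerate}
By (S1), a morphism of rigid varieties is suave (resp.\ smooth) for $\D_\Lambda$ if and only if it is so for $\DFF(-,\Lambda)$. For the structure map of a rigid variety $Y$ we write $\omega_Y$ and $\DD$.

\subsection{Geometric objects}

In the rest of this section we work in $\DFF(-,\Z_p)$.

\begin{lemma}\label{lem:blowup}
Let $\pi\colon Z'\to Z$ be a proper morphism of rigid varieties which is an isomorphism over the complement of a Zariski closed subspace $i\colon W\to Z$. Let $e\colon E=Z'\times_ZW\to Z$. Then $1\to\pi_*1\oplus i_*1\to e_*1$ is a fiber sequence.
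\end{lemma}
\begin{proof}
By v-descent it suffices to show that the pushout $P=Z'\sqcup_EW$ of v-sheaves is $Z$. This is also a homotopy pushout, since $E\to Z'$ is injective. The map $P\to Z$ is surjective because $Z'\sqcup W\to Z$ is a v-cover. It is injective because $Z'\times_ZW=E$, $W\times_ZW=W$, and $Z'\times_ZZ'$ is v-covered by the diagonal and $E\times_WE$.
\end{proof}

\begin{definition}
For an affinoid rigid variety $U$, let $\G(U)$ be the thick subcategory of $\DFF(U,\Z_p)$ generated by the $g_*1$, for proper morphisms $g\colon U'\to U$ of rigid varieties. An object on a rigid variety $Y$ is \emph{geometric} if it lies in $\G(U)$ for all $U$ in some affinoid cover of $Y$.
\end{definition}

\begin{lemma}\label{lem:geometric}
\begin{enumerate}[(i)]
\item Let $Z\subseteq U$ be Zariski closed. Then $\G(U)$ is generated by those $g_*1$ for which $U'$ is smooth and connected, and $g^{-1}(Z)_\red$ is either $U'$ or a simple normal crossings divisor.
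\item Geometric objects are suave over $C$. They are stable under $\otimes$, $\IHom$ and $\DD$, and under $f^*$ and $f^!$ for all morphisms $f$ of rigid varieties. On them, $\DD$ exchanges $f^*$ and $f^!$.
\item For geometric $M$, the natural map $(f^!M)_\Lambda\to f^!(M_\Lambda)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $g\colon U'\to U$ be proper. We may take $U'$ reduced. By \cite{Tem}, there is a proper map $\pi\colon U''\to U'$ such that the connected components of $U''$ are as required, and $\pi$ is an isomorphism outside a nowhere dense Zariski closed subset with nowhere dense preimage. We conclude by Lemma~\ref{lem:blowup} and induction on $\dim U'$.

In (ii), stability under $f^*$ and $\otimes$ follows from proper base change and the projection formula. If $U'$ is smooth of dimension $d$, then $g_*1$ is suave with dual $g_*1(d)[2d]$, by (F2) and (S1). So by (i), geometric objects are suave and stable under $\DD$. The rest follows from biduality and the formulas $f^!\DD N=\DD f^*N$ and $\IHom(M,\DD N)=\DD(M\otimes N)$.

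For (iii), write $M=\DD N$. The map in question becomes $(\DD f^*N)_\Lambda\to\DD(f^*N_\Lambda)$, which is an isomorphism by (F5).
\end{proof}

\subsection{Relation to \'etale sheaves}

For $M\in\DFF(Y,\Z_p)$, let $\Sol(M)$ be the complex of sheaves $V\mapsto\Hom(1,M|_V)$ on $Y_\et$. The functor $\Sol$ commutes with \'etale pullback and with all pushforwards, and $\Sol(1)=\Z_p$ by (F3).

\begin{lemma}\label{lem:sol}
Let $M$ be a geometric object on $Y$.
\begin{enumerate}[(i)]
\item $\Sol(M)$ is constructible, and $y^*M\cong\Sol(M)_y\otimes1$ for every $y\in Y(C)$.
\item For a Zariski closed immersion $i\colon Z\to Y$, the natural map $\Sol(i^!M)\to i^!\Sol(M)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are local. For $M=g_*1$, the complex $\Sol(M)=g_*\Z_p$ is constructible by \cite[Theorem 1.6]{BH}. The map $\Sol(M)_y\to\Hom(1,y^*M)$ is an isomorphism, because modulo $p$ it is the isomorphism $(g_*\F_p)_y\cong R\Gamma(g^{-1}(y),\F_p)$ of \cite[Proposition 2.6.1]{Hub}. Both statements extend to all geometric $M$. As $y^*M$ is dualizable, (F3) gives (i).

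For (ii), both sides commute with proper pushforward. By Lemma~\ref{lem:geometric}.(i) we may therefore assume that $Y$ is smooth, $M=1$, and $Z$ is a finite union of smooth subvarieties all of whose intersections are smooth. Both sides satisfy Mayer--Vietoris for closed covers of $Z$; on the left this follows by applying $\IHom(-,1)$ to Lemma~\ref{lem:blowup}. So we may take $Z$ smooth, and by \'etale localization a linear subspace of an affine space. For such inclusions $i^!1$ is a shift of $1$, by (F2). By composition we are thus reduced to a hyperplane, or equivalently to the zero section $i$ of $\pi\colon\Pp^1_Z\to Z$, with $Z$ an affine space.

The composite $1=i^!\omega_\pi\to\pi_*\omega_\pi\to1$ is the identity, so $i^!1\to\pi_*1$ is split injective. Hence so are the composite
\[
\Sol(i^!1)\to i^!\Z_p\to\pi_*\Z_p
\]
and its first arrow. Modulo $p$, the source and target of this arrow are both $\F_p(-1)[-2]$. For the target this is algebraic purity together with the comparison theorem \cite[Theorem 1.6]{BH}. So the arrow is an isomorphism modulo $p$, and hence an isomorphism.
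\end{proof}

We write $M_y:=\Sol(M)_y$. Since $y^*\omega_Y=\DD y^!1$, Lemma~\ref{lem:sol} gives
\begin{equation}\label{eq:stalk-omega}
(\omega_Y)_y\cong R\Gamma_{\{y\}}(Y_\et,\Z_p)^\vee .
\end{equation}
Excision for an open subset and its closed complement fails in $\DFF(-,\Z_p)$ (see \cite[\S6.1]{ALBM}), so the next statement needs an argument.

\begin{proposition}\label{prop:conservative}
For a geometric object $M$ on $Y$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M=0$ if $\Lambda=\Z_p$, resp.\ $M$ is locally killed by a power of $p$ if $\Lambda=\Q_p$;
\item $M_\Lambda=0$;
\item $M_y\otimes\Lambda=0$ for all $y\in Y(C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c). We prove that (c) implies (a) for $\Lambda=\Q_p$. For $\Lambda=\Z_p$ the proof is the same, with all exponents of $p$ equal to $0$.

First let $\mathcal F$ be a constructible complex with torsion stalks on a qcqs rigid variety. Choose a finite stratification with connected strata on which the cohomology sheaves of $\mathcal F/p$ are locally constant. Then the same holds for all $\mathcal F/p^n$. Choose one classical point in each stratum, and $k$ such that $p^k$ kills the cohomology of the stalks of $\mathcal F$ at these points. Then $p^{2k}$ kills all cohomology sheaves of all $\mathcal F/p^n$. These complexes have uniformly bounded amplitude, so they are all killed by one power of $p$. Passing to the limit, we see that the cohomology of $\mathcal F$ with supports in any Zariski closed subset is killed by a power of $p$.

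Now let $M\in\G(U)$ satisfy (c), and let $g\colon U'\to U$ be proper with $U'$ smooth and connected. Factor $g$ as its graph $\gamma\colon U'\to U'\times U$ followed by the projection $q$. Then $q^!M$ is a shift of $q^*M$, so it has torsion stalks. By Lemma~\ref{lem:sol}.(ii),
\[
\Hom(g_*1,M)=R\Gamma(U'_\et,\gamma^!\Sol(q^!M)).
\]
The cohomology of this complex is $p$-power torsion by the previous paragraph. By Lemma~\ref{lem:geometric}.(i) the same holds for $\Hom(N,M)$ for all $N\in\G(U)$. Taking $N=M$ gives (a).
\end{proof}

We call a map a \emph{$\Lambda$-isomorphism} if its cone, geometric or not, satisfies (a). This class has the two-out-of-three property. It is preserved by $f^*$, $f^!$, $\DD$ and, by a finite Mayer--Vietoris argument, by proper pushforward.

\section{Morphisms of rigid varieties}\label{sec:rigid}

Fix a morphism $f\colon Y\to X$ of rigid varieties. For $X'\to X$ we write $f'\colon Y'\to X'$ for the base change. We regard $x\in X'(C)$ as a closed immersion $x\colon\Spa C\to X'$.

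\subsection{Suaveness}

Let $X'$ be smooth of dimension $m$ and $x\in X'(C)$, with fiber $i\colon Y_x\to Y'$. The map $\varepsilon_x(1)\colon1(-m)[-2m]\to i^!1$ is adjoint to the pullback of the counit $x_*x^!1\to1$. By Lemma~\ref{lem:sol}.(ii), $\Sol$ carries it to the map of Definition~\ref{def:main}.(c), up to shift and twist. So by Proposition~\ref{prop:conservative}:
\begin{equation}\label{eq:acyclic}
\text{$f$ is locally $\Lambda$-acyclic}\iff\text{$\varepsilon_x(1)$ is a $\Lambda$-isomorphism for all such $(X',x)$.}
\end{equation}

\begin{theorem}\label{thm:suave}
The morphism $f$ is $\D_\Lambda$-suave if and only if it is locally $\Lambda$-acyclic.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:geometric}.(iii), for geometric $N$ the map $\varepsilon_g(N)_\Lambda$ is the exchange map of $\DFF(-,\Lambda)$. So suaveness implies local acyclicity, by (S3) and \eqref{eq:acyclic}.

Conversely, assume that $f$ is locally $\Lambda$-acyclic. We show that $\varepsilon_g(N)$ is a $\Lambda$-isomorphism for every morphism $g\colon X''\to X'$ of rigid varieties over $X$ and every geometric $N$ on $X'$. The case $g=f$, $N=1$ then gives the theorem by (S3).

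\emph{Step 1: if $\varepsilon_{gx}(N)$ and $\varepsilon_x(g^!N)$ are $\Lambda$-isomorphisms for all $x\in X''(C)$, then so is $\varepsilon_g(N)$.} Let $Q$ be the cone of $\varepsilon_g(N)$, which is geometric, and let $i\colon Y_x\to Y''$ be the fiber over $x$. We have
\[
\varepsilon_{gx}(N)=i^!\varepsilon_g(N)\circ\varepsilon_x(g^!N).
\]
So $i^!Q$ satisfies condition (a) of Proposition~\ref{prop:conservative}, and then so does $i^*\DD Q=\DD i^!Q$. Hence $\DD Q$ satisfies (c), and therefore (a). By biduality $Q$ satisfies (a).

\emph{Step 2: $\varepsilon_g(1)$ is a $\Lambda$-isomorphism if $X'$ and $X''$ are smooth.} In this case $g^!1$ is locally a shift of $1$, by (F2). So Step 1 applies by \eqref{eq:acyclic}.

\emph{Step 3: for all $X'\to X$ and all geometric $M,N$ on $X'$, the natural map
\[
c(M,N)\colon f'^*\IHom(M,N)\to\IHom(f'^*M,f'^*N)
\]
is a $\Lambda$-isomorphism.} For proper $g\colon X''\to X'$, adjunction and proper base change identify
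\[
c(M,g_*1)=g_{Y*}\,c(g^*M,1),\qquad c(g_*1,N)=g_{Y*}\,\varepsilon_g(N).
\]
The claim is local on $X'$. By Lemma~\ref{lem:geometric}.(i) and the first identity, we may assume that $X'$ is smooth and $N=1$. Localizing again, we may assume that $M=g_*1$ with $X''$ smooth. The second identity and Step 2 finish this step.

\emph{Step 4.} Take $M=x_*1$ in Step 3 and pull back to $Y_x$. This shows that $\varepsilon_x(N)$ is a $\Lambda$-isomorphism for every classical point $x$ of every $X'$ and every geometric $N$. So Step 1 applies to all $g$ and $N$.
\end{proof}

\subsection{Cohomological smoothness}

We will repeatedly use that, by (F3), an endomorphism of $1\in\DFF(Y,\Lambda)$ is a continuous function $|Y|\to\Lambda$. It is determined by its values at classical points, and it is constant if $Y$ is connected.

We first normalize the isomorphism in (F2). Fix $1(1)[2]\cong\omega_{\Aff^1}$ over $\Q_p$. If $h\colon V\to X$ is smooth and $u\colon V\to\Aff^d_X$ is \'etale over $X$, we get $\tau_u\colon1(d)[2d]\cong\omega_h$.

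\begin{lemma}
The isomorphism $\tau_u$ is independent of $u$. Thus every smooth $h$ has a canonical trivialization $\tau_h$ of $\omega_h$, compatible with base change and composition.
\end{lemma}
\begin{proof}
It suffices to compare $\tau_u$ and $\tau_{u'}$ at a classical point $v$, and we may assume $X=\Spa C$. Let $S\subseteq\Aff^1$ be the Zariski open set of those $s$ for which $u_s=(1-s)u+su'$ is \'etale at $v$. It contains $0$ and $1$. Near $\{v\}\times S$, both $u$ and $u_s$ are \'etale coordinates for $V\times S\to S$. The ratio of the two trivializations is constant on the connected space $\{v\}\times S$. It equals $1$ at $s=0$, hence also at $s=1$.
\end{proof}

If $Y$ has pure dimension $d$, choose a resolution $\pi\colon\widetilde Y\to Y_\red$ which is an isomorphism over the smooth locus. We get a fundamental class
\[
[Y]\colon1(d)[2d]\to\pi_*1(d)[2d]\cong\pi_*\omega_{\widetilde Y}\to\omega_Y ,
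\]
which restricts to $\tau$ on the smooth locus of $Y_\red$.

\begin{lemma}\label{lem:fundamental}
Let $Y$ be a $\Lambda$-homology manifold of dimension $d$. Then $Y$ has pure dimension $d$, the map $[Y]$ is a $\Lambda$-isomorphism, and every connected affinoid open subspace of $Y$ is irreducible.
\end{lemma}
\begin{proof}
We may take $Y$ reduced. The first claim is seen at smooth points. Let $y\in Y(C)$ and $P=(\omega_Y)_y[-2d]$, so that $P\otimes\Lambda\cong\Lambda$ by \eqref{eq:stalk-omega}. Suppose that $[Y]_y$ does not generate $P\otimes\Lambda$. Then $p^k[Y]_y$ vanishes in $H^0(P/p^{k+1})$ for some $k\geq0$, where $k=0$ works if $\Lambda=\Z_p$. So the section $p^k[Y]$ of $\mathcal H^{-2d}(\Sol(\omega_Y)/p^{k+1})$ vanishes near $y$. This is impossible, since its stalk at any smooth classical point is $p^k\in\Z/p^{k+1}$. Thus $[Y]$ is a $\Lambda$-isomorphism by Proposition~\ref{prop:conservative}.

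Now let $Y$ be connected affinoid, and let $Y_1$ be an irreducible component. Its fundamental class pushes forward to a map $1(d)[2d]\to\omega_Y$. In $\DFF(Y,\Lambda)$ this map equals $\lambda[Y]$ for a constant $\lambda$. A smooth point of $Y$ on $Y_1$ gives $\lambda=1$, and a point outside $Y_1$ would give $\lambda=0$. So $Y=Y_1$.
\end{proof}

The next lemma says that the fibers of a homology submersion have multiplicity one.

\begin{lemma}\label{lem:multiplicity}
Assume that $f$ is a $\Lambda$-homology submersion of dimension $d$, that $X$ is smooth and that $Y$ is reduced. Then the smooth locus of $f$ is dense in $Y_x$ for every $x\in X(C)$.
\end{lemma}
\begin{proof}
Let $y\in Y_x(C)$. As $Y_x$ has pure dimension $d$, there are functions $u_1,\dots,u_d$ near $y$ for which $y$ is an isolated common zero on $Y_x$. We shrink $Y$ around $y$ and $X$ around $x$, and rescale $u$. We may then assume that $X$ is a polydisc centered at $x$ and that
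\[
h=(f,u)\colon Y\to X\times\B^d
\]
is finite. It suffices to find one point of $Y_x$ where $h$ is \'etale. Source and target have the same pure dimension and $Y$ is reduced. So $h$ is \'etale, of some degree $\delta\ge1$, outside the zero locus of a non-zero function $\beta$ on $X\times\B^d$.

Choose a disc $\Delta\to X$ with coordinate $t$, sending $0$ to $x$, such that $\beta$ is non-zero on $\Delta\times\B^d$. Then $Y_\Delta=(Y\times_X\Delta)_\red$ has pure dimension $d+1$, and is finite of generic degree $\delta$ over $\Delta\times\B^d$. Replace $\Delta$ by the cover obtained by extracting a sufficiently divisible root of $t$. By Abhyankar's lemma, the normalization of $Y_\Delta$ is then \'etale over the generic point of the divisor $t=0$. Hence it has $\delta$ points over $(0,b)$ for some $b\in\B^d(C)$.

By hypothesis $Y_\Delta$ is a homology manifold, so it is locally irreducible by Lemma~\ref{lem:fundamental}. Its normalization is therefore bijective on classical points, and $h^{-1}(x,b)$ has $\delta$ points. Over a small polydisc around $(x,b)$, the space $Y$ thus splits into $\delta$ finite covers, each necessarily of generic degree one. They are reduced and equidimensional, and the polydisc is normal. So each of them maps isomorphically onto it.
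\end{proof}

\begin{theorem}\label{thm:smooth}
The morphism $f$ is $\D_\Lambda$-smooth if and only if it is a $\Lambda$-homology submersion. If it has dimension $d$, there is a unique isomorphism $\tau_f\colon1(d)[2d]\cong\omega_f$ in $\DFF(Y,\Lambda)$ whose restriction to each classical fiber $Y_x$ is $[Y_x]$.
\end{theorem}
\begin{proof}
Suppose that $f$ is $\D_\Lambda$-smooth. We may take $Y$ connected. The invertible object $\omega_f$ is v-locally a shifted line bundle, so it sits in a constant degree $-e$. If $X'$ is smooth of pure dimension $m$, then $\omega_{Y'}=\omega_f|_{Y'}(m)[2m]$ in $\DFF(Y',\Lambda)$. By \eqref{eq:stalk-omega},
\[
R\Gamma_{\{y\}}(Y'_\et,\Z_p)\otimes\Lambda\cong\Lambda[-e-2m]\qquad\text{for all }y\in Y'(C).
\]
Taking for $X'$ a point and for $y$ a smooth point of the reduced fiber shows that $e=2d$ with $d\geq0$. So $f$ is a homology submersion of dimension $d$.

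Conversely, let $f$ be a $\Lambda$-homology submersion of dimension $d$. We work in $\DFF(-,\Lambda)$. Let $X'$ be smooth of dimension $m$, and let $x\in X'(C)$, with fiber $i\colon Y_x\to Y'$. Lemma~\ref{lem:fundamental}, applied to $Y'$ and $Y_x$, gives
\[
i^!1\cong i^!\omega_{Y'}[-2d-2m]=\omega_{Y_x}[-2d-2m]\cong1[-2m].
\]
So $\varepsilon_x(1)$ is given by a locally constant function $|Y_x|\to\Lambda$. By (F2) and (S3), this function is a unit wherever $Y'_\red\to X'$ is smooth. By Lemma~\ref{lem:multiplicity} it is therefore a unit everywhere. Thus $f$ is locally $\Lambda$-acyclic, and hence suave by Theorem~\ref{thm:suave}. In particular $\omega_f$ commutes with base change.

It remains to construct $\tau_f$; uniqueness is clear. If $X$ is smooth, define $\tau_f$ by means of $[Y]$, $[X]$ and the identity $\omega_Y=\omega_f\otimes f^*\omega_X$. Its restriction to $Y_x$ agrees with $[Y_x]$ on the smooth locus of $Y_\red\to X$, hence everywhere by Lemma~\ref{lem:multiplicity}. In general, let $X'\to X$ be a resolution, which is a v-cover. The two pullbacks of $\tau_{f'}$ to $Y\times_XX'\times_XX'$ agree on all classical fibers, so they agree. By (F3), $\Hom(1,1)$ has no negative cohomology, so the isomorphisms $1(d)[2d]\cong\omega_f$ form a v-sheaf of sets. Hence $\tau_{f'}$ descends to $Y$.
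\end{proof}

\begin{remark}\label{rmk:any-field}
Let $f$ be a morphism of rigid varieties over an arbitrary non-archimedean extension $K$ of $\Q_p$, with completed algebraic closure $C$. By (S1), Theorems~\ref{thm:suave} and~\ref{thm:smooth} hold for $f$, with the conditions imposed on $f_C$. The isomorphism $\tau_{f_C}$ is Galois invariant by its uniqueness. It therefore descends to $K$, as in the last step of the proof.
\end{remark}

\section{Morphisms of adic spaces}\label{sec:adic}

In Sections~\ref{sec:lemma} and~\ref{sec:coherence} we treat two cases at once.
\begin{itemize}
\item[(R)] $K=C$ is an algebraically closed non-archimedean field of residue characteristic $p$, and $S=\Spd(K)$. Here we also allow $C$ to have characteristic $p$, in which case $\Lambda=\Z_p$.
\item[(A)] $K=\Q_p$, $C=\mathbb C_p$ and $S=\Spd(\F_p)$.
\end{itemize}
Put $A=K\langle t_1,\dots,t_n\rangle$ and $\widetilde A=C\langle s_1^{1/p^\infty},\dots,s_n^{1/p^\infty}\rangle$, and view $\widetilde A$ as an $A$-algebra via $t_i\mapsto s_i$. In both cases $\widetilde A=\widehat\bigoplus_bAe_b$ for a bounded family $(e_b)$ with $e_0=1$. Let $\lambda\colon\widetilde A\to A$ be the coefficient of $e_0$, and let $\varpi\in K$ be a pseudo-uniformizer.

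\subsection{A finiteness lemma}\label{sec:lemma}

We need the following fact. For every submodule $M$ of a finitely generated $A^\circ$-module, there is a finitely generated $F\subseteq M$ with $\varpi M\subseteq F$. In case (A) the ring $A^\circ$ is noetherian. In case (R) this is Kiehl's theorem that $A^\circ$ is almost noetherian; see \cite[Theorem 2.11.4]{Zav}.

\begin{lemma}\label{lem:kiehl}
Let $N^\bullet$ be a complex of Banach $A$-modules such that $N^\bullet\widehat\otimes_A\widetilde A$ is a perfect complex of $\widetilde A$-modules. Then the $A$-modules $H^j(N^\bullet)$ are finitely generated, and almost all of them vanish.
\end{lemma}
\begin{proof}
Choose a quasi-isomorphism $P^\bullet\to N^\bullet\widehat\otimes_A\widetilde A$ from a bounded complex of finite projective $\widetilde A$-modules. Let $u\colon P^\bullet\to N^\bullet$ be its composite with $\id\otimes\lambda$. As $\id\otimes\lambda$ has a section, $u$ is surjective on cohomology. This gives the vanishing.

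Fix $j$. If $v\in P^j$ maps to $\sum_bn_b\otimes e_b$, then $n_b\to0$, and
\[
u(av)=\sum_b\lambda(ae_b)n_b\qquad(a\in\widetilde A).
\]
Apply this to finitely many generators $v$ of $P^j$. It shows that, modulo any open $A^\circ$-submodule of $N^j$, the image under $u$ of a bounded set lies in a finitely generated $A^\circ$-module.

Let $L\subseteq N^j$ be a bounded open $A^\circ$-submodule, and let $Z\subseteq L$ be its submodule of cocycles. By the open mapping theorem, there are a bounded $A^\circ$-module $P'$ of cocycles in $P^j$ and a bounded open $A^\circ$-submodule $L'\subseteq N^{j-1}$ with $Z\subseteq u(P')+dL'$. Apply the fact recalled above to the image of $u(P')$ in $N^j/\varpi^2L$. We get a finitely generated $F\subseteq u(P')$ with $\varpi u(P')\subseteq F+\varpi^2L$. The error terms are cocycles, so
\[
Z\subseteq\varpi^{-1}F+dL'+\varpi Z .
\]
By iteration and completeness, $Z\subseteq\varpi^{-1}F+dL'$. Hence $F$ generates $H^j(N^\bullet)$ over $A$.
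\end{proof}

\subsection{Suaveness implies coherence}\label{sec:coherence}

For a diamond $V$ over $\Spd(K)$, we write $R\Gamma(V,\ri)$ for the v-cohomology of the untilted structure sheaf.

\begin{proposition}\label{prop:coherence}
Let $g\colon V\to\B^n_K$ be a proper lpbc map of spatial diamonds, and assume that $V\to S$ is $\D_\Lambda$-suave.
\begin{enumerate}[(i)]
\item $R\Gamma(V,\ri)$ is bounded, with finitely generated cohomology over $A$.
\item The image of $|V|$ is the Zariski closed subset defined by $I=\ker(A\to H^0(V,\ri))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T$ be the tilt of $\Spa(\widetilde A,\widetilde A^\circ)$, and let $\ri^\sharp$ be the algebra on $T$ attached to this untilt. We work with $\ri^\sharp$-modules in $\D_\Lambda$, on v-stacks over $T$.

\emph{Step 1: a Koszul complex with proper support.} We define an open subspace $W\subseteq\B^n_K\times_ST$, an open immersion of $W$ into a proper lpbc $T$-space $\overline W$, and a dualizable $\ri^\sharp$-algebra $\mathcal R$ on $W$.

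In case (R), put $W=\B^n_K\times_ST$, $\overline W=\Pp^n_K\times_ST$ and $\mathcal R=\ri^\sharp$.

In case (A), recall that $\Spd(\Q_p)\times T=\Y_{(0,\infty),T}^\diamond$. Choose an affinoid annulus $\Y_{[r,r'],T}=\Spa(B_T,B_T^+)$ with $r'<pr$, containing the divisor of the given untilt in its interior. Thus $B_T/\xi=\widetilde A$, where $\xi$ generates the kernel of $W(\ri_{C^\flat})\to\ri_C$. Put
\[
W=\B^n_{\Q_p}\times_{\Spd(\Q_p)}\Y_{[r,r'],T}^\diamond,\qquad\overline W=(\Pp^{n,\diamond}_{\Q_p}/\varphi^\Z)\times T .
\]
The Frobenius translates of the annulus are pairwise disjoint, so $W$ is open in $\overline W$. The map $\overline W\to T$ is proper and lpbc by (F2). The map $W\to\Spd(\Q_p)$ gives a second untilt, with algebra $\ri'$. This algebra is dualizable, being the structure sheaf of a Cartier divisor. Put $\mathcal R=\ri'\otimes\ri^\sharp=\ri'/\xi$.

In both cases the functions $t_i$ and $s_i$ act on $\mathcal R$. Let $\Kos$ be the Koszul complex over $\mathcal R$ of $t_1-s_1,\dots,t_n-s_n$. It is a dualizable $\ri^\sharp$-module. The map $A\to\widetilde A$ defines a section $T\to W$. Its image $\Gamma$ is closed in $\overline W$, because $\overline W\to T$ is separated. At a rank one geometric point of $W\setminus\Gamma$, either the two untilts differ, so that $\mathcal R=0$, or some $t_i-s_i$ is invertible. A perfect complex which vanishes at all such points is zero. So $\Kos$ vanishes on $W\setminus\Gamma$.

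\emph{Step 2: its cohomology is perfect.} Let $g_W\colon V_W\to W$ be the base change of $g$. As $V_W$ is open in $V\times_ST$, it is suave over $T$ by (S1) and (F5). Hence $M=g_{W*}g_W^*\Kos$ is suave over $T$, and it vanishes outside $\Gamma$. The pushforward of $M$ to $\overline W$ restricts to $M$ on $W$ and to $0$ on $\overline W\setminus\Gamma$, so it is again suave. Since $\overline W\to T$ is proper, the pushforward of $M$ to $T$ is dualizable. By (F4), $R\Gamma(V_W,\Kos)$ is a perfect complex of $\widetilde A$-modules.

\emph{Step 3: computation of this complex.} Choose a v-hypercover $V_\bullet\to V$ by strictly totally disconnected perfectoid spaces, and let $N^j$ be the ring of functions on the untilt of $V_j$. Then $N^\bullet$ is a complex of Banach $A$-modules computing $R\Gamma(V,\ri)$. We claim that
\[
R\Gamma(V_j\times_{\B^n_K}W,\mathcal R)=N^j\widehat\otimes_K\widetilde A .
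\]
In case (R), the space on the left is affinoid perfectoid with this ring of functions. In case (A), it is the diamond of $\Spa(N^j\widehat\otimes_{\Q_p}B_T)$. This is affinoid perfectoid by \cite[Lemma 4.1.3]{ALBM}, as $N^j$ contains a compatible system of $p$-power roots of $p$. So the cohomology of $\ri'$ is $N^j\widehat\otimes_{\Q_p}B_T$. Taking the cone of $\xi$ gives the claim, since $\widehat\otimes_{\Q_p}$ is exact on Banach spaces.

Now $N^j\widehat\otimes_K\widetilde A=\widehat\bigoplus_bN^j\langle s_1,\dots,s_n\rangle e_b$. Using the $s_i-t_i$ as coordinates, we see that their Koszul complex on $N^j\langle s_1,\dots,s_n\rangle$ is a continuously split resolution of $N^j$. Therefore
\[
R\Gamma(V_W,\Kos)\cong N^\bullet\widehat\otimes_A\widetilde A ,
\]
and (i) follows from Step 2 and Lemma~\ref{lem:kiehl}.

\emph{Step 4: the image.} The image of $|V|$ is closed and contained in the zero locus of $I$. So it suffices to show that it contains each classical point $z$ of this zero locus. Suppose it does not contain $z$. Then generators of the maximal ideal $\mathfrak m_z$ generate the unit ideal of each $N^j$, and their Koszul complex on $N^\bullet$ is acyclic. By (i) and Nakayama's lemma, all $H^j(V,\ri)_{\mathfrak m_z}$ vanish. This contradicts $A/I\subseteq H^0(V,\ri)$.
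\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $Y$ be a locally spatial diamond which is lpbc over $\Spd(K)$. Assume that $Y$ locally admits a closed immersion into $\Spd(B,B^+)$, for some complete Huber pair $(B,B^+)$ over $(K,\ri_K)$. Assume that $Y\to S$ is $\D_\Lambda$-suave.
\begin{enumerate}[(i)]
\item If $K$ has characteristic $0$, then $Y$ is the diamond of a seminormal rigid variety over $K$.
\item If $K$ has characteristic $p$, then $Y$ is a disjoint union of copies of $\Spd(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to rational subsets, we can cover $Y$ by open subspaces $V$ which are closed in some $\Spd(B,B^+)$ and compactifiable over $\Spd(K)$. We first construct a proper map from such a $V$ to a polydisc.

The canonical compactification $\overline V$ over $\Spd(K)$ \cite[\S18]{Sch} is closed in $\Spd(B,B_0^+)$, where $B_0^+$ is the integral closure of $\ri_K+B^{\circ\circ}$. In particular it is spatial. Inside $\overline V$, the subspace $V$ is the intersection of the constructible sets $\{|b|\le1\}$ for $b\in B^+$. As $V$ is open in $\overline V$, compactness of the constructible topology shows that finitely many $b_1,\dots,b_n$ suffice. The map $(b_i)\colon V\to\B^n_K$ is then proper by the valuative criterion, and it is lpbc by cancellation.

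By Proposition~\ref{prop:coherence}.(i), $H^0(V,\ri)$ is a finite $A$-module. Add to the $b_i$ finitely many generators of it, rescaled to have absolute value at most $1$ on $V$. The resulting map to a bigger polydisc is still proper. After renaming, we thus have a proper lpbc map $g\colon V\to\B^n_K$ with $H^0(V,\ri)=A/I$.

This map is a monomorphism. Indeed, a map from a perfectoid space over $K$ to $V$ is determined by its effect on $B$, hence by its effect on $H^0(V,\ri)$, hence by its effect on $A$. By Proposition~\ref{prop:coherence}.(ii), the quasi-compact map $V\to\Spa(A/I)^\diamond$ is surjective on topological spaces. So it is a v-cover \cite[Lemma 12.11]{Sch}, and therefore an isomorphism.

In characteristic $0$, seminormalization does not change the diamond, and seminormal rigid varieties embed fully faithfully into diamonds over $\Spd(K)$ \cite[Propositions 10.2.1 and 10.2.3]{SW}. So the seminormalizations of the spaces $\Spa(A/I)$ glue, which proves (i). In characteristic $p$, the noetherian ring $A/I=H^0(V,\ri)$ is perfect. So it is reduced and $\mathfrak m=\mathfrak m^2$ for each of its maximal ideals $\mathfrak m$. It is therefore a finite product of copies of $K$, which proves (ii).
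\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
The map $X\to\Spa C$ is suave by Lemma~\ref{lem:geometric}.(ii). So if $f$ is $\D_\Lambda$-suave, then so is $Y\to\Spa C$. By Theorem~\ref{thm:rigidity} in case (R), $Y^\diamond=Y_0^\diamond$ for a seminormal rigid variety $Y_0$. By \cite[Proposition 10.2.3]{SW}, $f^\diamond$ comes from a morphism $Y_0\to X$. Both parts now follow from Theorems~\ref{thm:suave} and~\ref{thm:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
If $Y^\diamond\to\Spd(\F_p)$ is suave, then Theorem~\ref{thm:rigidity} in case (A) provides $Y_0$. Conversely, the structure map $h\colon Y_0\to\Spa(\Q_p)$ of a rigid variety is suave, by Lemma~\ref{lem:geometric}.(ii) and (S1). By (F2) and (S2), $Y_0^\diamond\to\Spd(\F_p)$ is then suave, with dualizing complex $\omega_h(1)[2]$. We conclude by Theorem~\ref{thm:smooth} and Remark~\ref{rmk:any-field}, noting that a homology manifold is a homology submersion over $\Spa\mathbb C_p$ by Lemma~\ref{lem:fundamental} and Theorem~\ref{thm:smooth}.
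\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any-base}]
The fiber of $f^\diamond$ over a rank one geometric point is locally of the form $\Spd(B,B^+)$, where $B$ need not be sheafy. So Theorem~\ref{thm:rigidity} applies to it, and together with Theorem~\ref{thm:smooth} it gives (i).

In (ii), \'etale maps are cohomologically smooth by (F1). For the converse we may assume that $f$ is separated, and then by \cite[Proposition 10.11]{Sch} replace the base by a strictly totally disconnected space $X$. Let $V$ be a quasi-compact compactifiable open subspace of the source. By Theorem~\ref{thm:rigidity}.(ii), its fibers over rank one geometric points are finite and discrete. So $V\to X$ is pro-\'etale \cite[Proposition 13.6]{Sch}. Its canonical compactification is $X\times_{\pi_0X}\pi_0V$, a cofiltered limit of finite \'etale $X$-spaces, and $V$ is pulled back from a quasi-compact open subspace of one of them. After shrinking $V$ and $X$, we may thus assume that $V=X\times_{\pi_0X}\pi_0V$ is proper over $X$.

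Then the pushforward of $\ri^\sharp$ from $V$ is a perfect complex on $X$. Its Euler characteristic at a rank one point is the cardinality of the fiber, which is therefore locally constant. The same holds for every open and closed subspace of $V$. Hence $\pi_0V\to\pi_0X$ is a local homeomorphism, and $V\to X$ is \'etale.
\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Finiteness}

Let $f\colon Y\to X$ be a proper morphism of rigid varieties over $C$. Fix $X'\to X$ with $X'$ smooth, and $x\in X'(C)$. Let $f_x\colon Y_x\to\Spa C$ be the fiber, which is also a Zariski closed subspace of $Y$. Let $\Phi$ be the cone of $\varepsilon_x(1)$, a geometric object on $Y_x$.

\begin{lemma}\label{lem:test}
If $P\in\DFF(Y,\Lambda)$ and $f_*P$ are both dualizable, then $f_{x*}(\Phi_\Lambda\otimes P|_{Y_x})=0$.
\end{lemma}
\begin{proof}
Let $P'$ be the pullback of $P$ to $Y'$, and let $N=f'_*P'$. By proper base change $N$ is dualizable, so the natural map $x^!1\otimes x^*N\to x^!N$ is an isomorphism. By base change and the projection formula, this map is the image under $f_{x*}$ of
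\[
f_x^*x^!1\otimes i^*P'\xrightarrow{\ \varepsilon_x(1)\otimes\id\ }i^!1\otimes i^*P'\to i^!P' .
\]
The second arrow is an isomorphism since $P'$ is dualizable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finiteness}]
If (a) holds, then $f$ is suave by Theorem~\ref{thm:suave}, and (b) follows from (S1). Clearly (b) implies (c). The last assertion follows from Theorem~\ref{thm:smooth} and the adjunction between $f_*$ and $f^!$.

Suppose that (a) fails. Choose $(X',x)$ and an affinoid open $U\subseteq Y_x$ such that $\Phi|_U\in\G(U)$ and
\[
\Sigma=\{y\in U(C):\Phi_y\otimes\Q_p\neq0\}
\]
is non-empty. Let $\iota\colon Z\to U$ be the reduced Zariski closure of $\Sigma$. By Proposition~\ref{prop:conservative}, $\Phi|_U\to\iota_*\iota^*\Phi$ is a $\Q_p$-isomorphism. By Lemma~\ref{lem:geometric}.(i), $\iota^*\Phi$ lies in the thick subcategory generated by finitely many $g_{j*}1$, where $g_j\colon Z_j\to Z$ is proper and $Z_j$ is smooth. By generic smoothness \cite[Theorem 1.1]{BH}, there is a smooth dense Zariski open subset of $Z$ over which all $g_j$ are smooth. It contains a point $y\in\Sigma$. On a small affinoid neighborhood $Z_0\subseteq Z$ of $y$, the object $\mathcal E=(\iota^*\Phi)_{\Q_p}$ is thus dualizable, and $y^*\mathcal E$ is a non-zero sum of shifts of $1$. From now on we work in $\DFF(-,\Q_p)$.

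\emph{Condition (b) fails.} Lift local coordinates of $Z_0$ at $y$ to $Y$. This gives an open neighborhood $V\subseteq Y$ of $y$ with $V\cap Y_x\subseteq U$ and $V\cap Z\subseteq Z_0$, and a morphism $r\colon V\to Z_0$ which restricts to the inclusion on $V\cap Z$. After shrinking $V$, choose functions on $V$ whose only common zero is $y$, and let $\Kos$ be their Koszul complex over $\ri^\sharp$. Then $\Kos$ is dualizable, vanishes on $V\setminus\{y\}$, and $y^*\Kos\ne0$. The object
\[
P=r^*\mathcal E^\vee\otimes\Kos\otimes\Kos^\vee
\]
on $V$ glues with $0$ on $Y\setminus\{y\}$ to a dualizable object $P$ on $Y$. We have
\[
\Hom_{Y_x}(1,\Phi_{\Q_p}\otimes P)=\Hom_{V\cap Z}(\mathcal E\otimes\Kos,\mathcal E\otimes\Kos)\neq0 ,
\]
because $\mathcal E\otimes\Kos$ is non-zero at $y$. By Lemma~\ref{lem:test}, $f_*P$ is not dualizable.

\emph{Condition (c) fails if $Y\subseteq\Pp^n_X$.} We may take $n\ge1$. Assume that (c) holds. For $N\geq1$, let $\mathcal V$ be the stable bundle of rank $N+1$ and degree $1$ on the Fargues--Fontaine curve of $C^\flat$. Identify its fiber at the untilt $C$ with $C^{N+1}$. On $\Pp^N$ we obtain a surjection $\mathcal V\to\ri^\sharp\otimes\ri_{\Pp^N}(1)$. At every geometric point its kernel has degree $0$. It is semistable there, since subsheaves of $\mathcal V$ of rank at most $N$ have degree at most $0$. So the kernel is $\RH(\mathbb L)$ for a $\Q_p$-local system $\mathbb L$ \cite[Corollary II.2.20]{FS}, the Lubin--Tate local system.

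Pull $\mathbb L$ back to $Y$ along the Veronese maps of $\Pp^n$, and apply (c) to these pullbacks and to the constant local system. It follows that $f_*(\ri^\sharp\otimes\ri_{\Pp^n}(k))$ is dualizable for all $k\geq0$. Now let $\Kos$ be the Koszul complex over $\ri^\sharp$ of $n$ linear forms cutting out the image of $y$ in $\Pp^n$, twisted by $\ri_{\Pp^n}(n)$. Then $f_*\Kos$ is dualizable, and $\Kos|_{Y_x}$ vanishes outside $y$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:vanishing}
\Hom_{Z_0}(1,\mathcal E\otimes\Kos)=0 ,
\end{equation}
and this remains true after shrinking $Z_0$.

Replace $Z_j$ by the preimage of $Z_0$. The relative Hodge--Tate filtration \cite[Propositions 2.5 and 3.2]{Heu} is a finite filtration of $g_{j*}\ri^\sharp$ with graded pieces
\[
R\Gamma(Z_j,\Omega^a_{Z_j/Z_0})\otimes_{\ri(Z_0)}\ri^\sharp[-a],
\]
and the complexes $R\Gamma(Z_j,\Omega^a_{Z_j/Z_0})$ are perfect. So for small $Z_0$, each $g_{j*}\ri^\sharp$ lies in the thick subcategory of $\ri^\sharp$-modules generated by $\ri^\sharp$. The same then holds for $\mathcal E\otimes\ri^\sharp$ and for $\mathcal E\otimes\Kos$. Now \eqref{eq:vanishing} implies that $\mathcal E\otimes\Kos$ has no non-zero endomorphism as an $\ri^\sharp$-module. This is absurd, since it is non-zero at $y$.
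\end{proof}

\subsection{The two examples}

\begin{example}
We verify the claims of Example~\ref{ex:intro-degeneration}. The only singularity of $\Pp(1,1,4)$ is its vertex $v$, which has the form $\Aff^2/\mu_4$. Its link is a lens space with fundamental group $\Z/4$. So $\Pp(1,1,4)$ is a $\Lambda$-homology manifold exactly when $2\in\Lambda^\times$. By Theorem~\ref{thm:smooth}, $f$ is not $\D_{[0,\infty)}$-smooth for $p=2$.

Assume now that $2\in\Lambda^\times$. Setting $u=w^2$ exhibits $Y$ as the quotient $\pi\colon Q\to Y$ of a family of quadrics by the involution $\sigma\colon w\mapsto-w$. The family $Q\to\Aff^1$ is smooth outside $\pi^{-1}(v)$. The endomorphism $1-\sigma$ induces a map from the cone of $1\to\pi_*1$ to $\pi_*1$, which on stalks is twice a section of the projection. By Proposition~\ref{prop:conservative}, $1$ is therefore a direct summand of $\pi_*1$ in $\DFF(Y,\Lambda)$. So $f$ is suave on $Y\setminus\{v\}$.

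The powers of an ample class give a $\Lambda$-isomorphism $\bigoplus_{a=0}^21(-a)[-2a]\to f_*1$, as one checks on the fibers $\Pp^2$ and $\Pp(1,1,4)$. So Lemma~\ref{lem:test} applies with $P=1$. For any $(X',x)$, the stalks of $\Phi$ vanish after tensoring with $\Lambda$, except possibly at one point, and the lemma shows that they vanish there too. Thus $f$ is locally $\Lambda$-acyclic, hence suave. Therefore the stalks of $\omega_{Y'}$ agree after tensoring with $\Lambda$ with those of $\omega_{Y_x}[2m]$. By \eqref{eq:stalk-omega}, $f$ is a $\Lambda$-homology submersion of dimension $2$. In particular, finiteness and relative Poincar\'e duality hold across the singular fiber for every $\Q_p$-local system on $Y$.
\end{example}

\begin{example}
We return to Example~\ref{ex:intro-ladic}. Let $X$ be a rigid variety over $C$, and embed it locally as a Zariski closed subspace of a polydisc.

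A closed sub-v-sheaf of $X^\diamond$ is $\D_\Lambda$-suave over $C$ if and only if it is Zariski closed. This follows from Proposition~\ref{prop:coherence}.(ii) and Lemma~\ref{lem:geometric}.(ii).

Let $\widetilde X=\varprojlim_kX_k$ be a tower of finite \'etale covers of $X$ with surjective transition maps. If $\widetilde X$ is $\D_\Lambda$-suave over $C$, then the tower is eventually constant over every affinoid open $U\subseteq X$. Indeed, the rings $\ri(X_k\times_XU_\red)$ form an increasing chain of submodules of $H^0(\widetilde X\times_XU,\ri)$, which is a finite $\ri(U)$-module by Proposition~\ref{prop:coherence}.(i).
\end{example}

\end{document}
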